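\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Stable Allocations on the Line:\\ Exact Laws and Critical Asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the one-dimensional case of the stable marriage of Poisson and Lebesgue. In this model, each point of a Poisson process of intensity $\alpha$ may claim one unit of length, and both the claimants and the claimed points prefer near partners to distant ones. Hoffman, Holroyd, and Peres asked whether the critical case $\alpha=1$ can be analyzed exactly. We show that it can. For every $\alpha$, we determine the law of the distance $X$ from a typical point to its owner, and the law of the radius at which a typical owner is sated. On each interval between consecutive half-integers, $\Pp(X>r)$ is the square of an exponential polynomial, given by a finite recursion. At criticality we prove that $\Pp(X>r)\sim e^{-\gamma/2}/\sqrt{8r}$, where $\gamma$ is Euler's constant. We also find, in closed form, the scaling function that describes the approach to criticality from below.
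\end{abstract}

\section{Introduction}

A \emph{stable matching}, in the sense of Gale and Shapley~\cite{GS}, pairs up the members of two populations so that no two individuals would both gain by leaving their partners for each other. The notion still makes sense when one population is a continuum. Hoffman, Holroyd, and Peres~\cite{HHP1} used it to divide space into territories of equal volume, one for each point of a Poisson process, by a rule that commutes with translations. We study their rule on the line. The points of the process are called \emph{centers}, and all other points are called \emph{sites}.

\begin{definition}\label{def:alloc}
Let $\Xi\subset\R$ be a locally finite set of centers. An \emph{allocation} is a measurable map $\psi$ that sends almost every site to a center or to $\infty$, such that each \emph{territory} $\psi^{-1}(\xi)$ has length at most $1$. A center is \emph{sated} if its territory has length $1$. A site $x$ \emph{desires} a center $\xi$ if $|x-\xi|<|x-\psi(x)|$. A center $\xi$ \emph{covets} $x$ if it is unsated or owns a site farther away than $x$. The allocation is \emph{stable} if no site desires a center that covets it.
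\end{definition}

Informally, all centers grow intervals at unit speed, each one takes the free sites that it meets, and each one stops once it is sated. We use three facts from~\cite{HHP1}. A stable allocation exists for every $\Xi$. For a Poisson process, it is almost surely unique up to a null set of sites. Finally, if one Poisson process is contained in another, then almost every site is at least as close to its owner in the larger process as in the smaller one.

Let the centers form a Poisson process of intensity $\alpha$. (Up to scaling, this is the model of~\cite{HHP1} with unit intensity and appetite $\alpha$.) For $\alpha<1$ some sites are never claimed, for $\alpha>1$ some centers are never sated, and $\alpha=1$ is the \emph{critical} case. We consider two random variables. The first is $X=|\psi(0)|$, which is $\infty$ if the origin is unclaimed. For the second, add a center at the origin, and let $R$ be the least $r$ for which its territory meets $[-r,r]$ in a set of length $1$, or $\infty$ if it is unsated.

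For the critical model on the line, Hoffman, Holroyd, and Peres~\cite{HHP2} give the bounds $\E X^{1/18}<\infty$ and $\E X^{1/2}=\infty$. They ask whether this model can be analyzed exactly, and which moments of $X$ are finite. The exact analysis is the subject of this paper.

\subsubsection*{Related Work}

The variant in which every site must go to a center on its right reduces to a first-passage problem for a random walk, as in Liggett's work on extra heads~\cite{Lig}. For the stable matching of two Poisson processes on the line, Holroyd, Pemantle, Peres, and Schramm~\cite{HPPS} bounded the tail of the matching distance by $O(r^{-1/2})$, which is the right order. Our Lemma~\ref{lem:order} carries this order of magnitude over to allocations, and we do not regard the exponent $1/2$ as new. Splitting a one-dimensional transport problem into level sets is also a known device; see McCann~\cite{McC} and Holroyd, Janson, and W\"astlund~\cite{HJW}.

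On a single level, stable matching becomes the process that repeatedly deletes the two ends of the shortest gap. Frieze, McDiarmid, and Reed~\cite{FMR} studied it as greedy matching on the line. It is also a standard model of coarsening, which Bray, Derrida, and Godr\`eche~\cite{BDG} solved for independent, identically distributed gaps. Gallay and Mielke~\cite{GM} and Menon, Niethammer, and Pego~\cite{MNP} developed the rigorous theory of such models. Hyperbolic functions of the exponential integral, and Euler's constant, already appear in that theory, and our use of de Haan's Tauberian theorem follows~\cite{MNP}.

Those solutions do not apply to the allocation. The two gaps beside a center are dependent, since both depend on where the level cuts the center's unit of appetite. The single equation of the independent case becomes a continuum of coupled equations, and the levels have to be treated together to obtain the law of $R$.

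\subsubsection*{Our Contributions}

In Section~\ref{sec:geo}, we split a stable allocation into discrete stable matchings, one for each level of a sawtooth function, and record their basic properties.

In Section~\ref{sec:exact}, we find the laws of $X$ and $R$ for every $\alpha>0$ (Theorem~\ref{thm:exact}). They depend on one auxiliary function, which is the same for all $\alpha$. A conservation law for $\alpha<1$ determines this function, and hence determines the critical and supercritical laws too.

In Section~\ref{sec:crit}, we prove that $\Pp(X>r)\sim e^{-\gamma/2}/\sqrt{8r}$ at criticality, and we find the subcritical scaling function (Theorem~\ref{thm:crit}). The main step is a ratio limit theorem, which reduces the coupled equations to a single one at large distances. Section~\ref{sec:conc} lists what remains open.

\section{The Geometry of Stable Allocations on the Line}\label{sec:geo}

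Given $\Xi$, let $F$ be the function with $F(0)=0$ and
\[
F(y)-F(x)=y-x-\#\bigl(\Xi\cap(x,y]\bigr)\qquad(x<y).
\]
It rises with slope $1$ and drops by $1$ at each center. The \emph{level} $h$ consists of the sites $x$ with $F(x)=h$ and the centers $\xi$ with $F(\xi)<h<F(\xi-)$. For all but countably many $h$, the level is a \emph{chain}, that is, a locally finite set in which sites and centers alternate. A \emph{gap} of a chain is an interval between two consecutive points. A partial matching of the sites and centers of a chain is \emph{stable} if no site and center are both closer to each other than to their partners, where a missing partner is at distance $\infty$.

\begin{lemma}\label{lem:level}
Let $\psi$ be a stable allocation.
\begin{enumerate}
\item For each center $\xi$ and each $t\le\infty$, up to null sets, $F$ maps $\psi^{-1}(\xi)\cap(\xi,\xi+t)$ bijectively onto the interval of the same length with lower end $F(\xi)$. It maps $\psi^{-1}(\xi)\cap(\xi-t,\xi)$ bijectively onto the interval of the same length with upper end $F(\xi-)$.
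\item For almost every $h$, the restriction of $\psi$ to level $h$ is a stable matching of that level.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\psi(x)=\xi<x$. A site $y\in(\xi,x)$ is coveted by $\xi$, so $|y-\psi(y)|\le y-\xi$. In particular, $\psi(y)\ge\xi$. If $\psi(y)>x$, then $x$ desires $\psi(y)$ and is coveted by it. Hence $\psi(y)\in[\xi,x)$.

A center $\eta\in(\xi,x)$ is desired by $x$, so it is sated and its territory lies within distance $x-\eta$ of it. If this territory had a site to the left of $\xi$, that site would desire $\xi$ and be coveted by it. Hence the territory lies in $[\xi,x]$.

Thus, up to a null set, $(\xi,x)$ consists of the whole territories of the centers inside it and a part of the territory of $\xi$. This means that
\[
F(x)-F(\xi)=\bigl|\psi^{-1}(\xi)\cap(\xi,x)\bigr|.
\]
This identity and its mirror image give Claim~1.

The two intervals in Claim~1 have total length at most $1$. So they are disjoint subintervals of $(F(\xi),F(\xi-))$, and they fill it when $\xi$ is sated. Since $F$ maps null sets to null sets, the following holds on almost every level: each claimed site belongs to a center of the level, each center owns at most one site of the level, and a center that owns none is unsated. A pair that violates the stability of this matching also violates Definition~\ref{def:alloc}.
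\end{proof}

Call a chain \emph{regular} if its site--center distances are distinct and, for every $t$, the gaps longer than $t$ cut it into finite blocks. The \emph{greedy process} on a regular chain matches a site and a center at time $t$ if they are at distance $t$ and both are still \emph{free}. Up to any fixed time, it runs separately on finite blocks, so it is well defined.

\begin{lemma}\label{lem:greedy}
In a regular chain, the following hold.
\begin{enumerate}
\item The greedy process produces the unique stable matching.
\item At all times the free points alternate, and each new pair consists of two consecutive free points.
\item As long as a point $a$ is free, the process runs on its two sides as it does in the subchains on $(-\infty,a]$ and on $[a,\infty)$. In particular, $a$ is free at time $t$ if and only if it is free at time $t$ in both subchains.
\end{enumerate}
\end{lemma}

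\begin{proof}
The greedy matching is stable, since of any site and center at distance $t$, one is matched by time $t$. Conversely, induction on the length within a finite block shows that each greedy pair belongs to every stable matching, since it would otherwise violate stability. The points that stay free forever are all of one type, so no other pair can be added. This proves Claim~1. If the free points alternate, then a free site and a free center that are not consecutive enclose a closer free pair, which would have been matched earlier. Deleting two consecutive points preserves alternation. This proves Claim~2, and Claim~3 follows from it.
\end{proof}

Let $a<b$ be points of a regular chain. We say that $[a,b]$ is \emph{closed} if $a$ and $b$ are matched to each other in the subchain on $[a,b]$.

\begin{lemma}\label{lem:closed}
If $[a,b]$ is closed, then in the whole chain the points of $(a,b)$ are matched among themselves, and deleting them does not change the partner of any other point.
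\end{lemma}

\begin{proof}
In the subchain, each inner point is matched while $a$ and $b$ are still free. At that moment it has a free point of the opposite type on each side within $[a,b]$, and it takes the nearer one. So it is closer to its partner than to any point outside $(a,b)$. Therefore the inner pairs, together with the stable matching of the remaining points, form a stable matching of the whole chain.
\end{proof}

\section{Exact Laws}\label{sec:exact}

\subsection{One-Sided Probabilities}

Let the centers be Poisson with intensity $\alpha$. The sites of a fixed level differ by integers. They are the return times of a random walk with steps $1-\mathrm{Poisson}(\alpha)$. So the level is almost surely finite if $\alpha\ne1$, and it has arbitrarily long gaps in both directions if $\alpha=1$. Ties between distances have probability zero. Thus the random chains below are almost surely regular.

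We write $\{t\}$ for the fractional part of $t$, and define three functions.
\begin{itemize}
\item Let the origin be a site. Then $Z_\alpha(t)$ is the probability that it is free at time $t$ in the part of level $0$ that lies in $[0,\infty)$.
\item Add a center at the origin, and let $0<u<1$. Then $Y_\alpha(t,u)$ is the probability that this center is free at time $t$ in the part of level $u$ that lies in $[0,\infty)$.
\item Again add a center at the origin, and let $s>0$ be a non-integer. Then $g_\alpha(s)$ is the probability that $s$ is a site of level $\{s\}$ and that $[0,s]$ is closed on this level.
\end{itemize}
The last event depends only on the centers in $(0,s)$, and it requires exactly $\lfloor s\rfloor$ of them. Hence
\begin{equation}\label{eq:g}
g_\alpha(s)=p(s)\,\alpha^{\lfloor s\rfloor}e^{-\alpha s},
\end{equation}
where $p(s)\le s^{\lfloor s\rfloor}/\lfloor s\rfloor!$ is the volume of a set of increasing $\lfloor s\rfloor$-tuples. The function $p$ does not depend on $\alpha$.

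\begin{lemma}\label{lem:eqs}
For all $\alpha>0$, $t\ge0$, and $0<u<1$,
\begin{align}
Y_\alpha(t,u)&=1-\sum_{s\le t,\ \{s\}=u}g_\alpha(s)Z_\alpha(s),\label{eq:Y}\\
Z_\alpha(t)&=1-\alpha\int_0^t g_\alpha(s)\,Y_\alpha(s,1-\{s\})\,ds,\label{eq:Z}\\
\Pp(X>t)=Z_\alpha(t)^2&=1-\alpha+\alpha\int_0^1Y_\alpha(t,u)\,Y_\alpha(t,1-u)\,du.\label{eq:X}
\end{align}
Moreover, if $\alpha<1$, then
\begin{equation}\label{eq:sum}
\sum_{j\ge0}g_\alpha(u+j)Z_\alpha(u+j)=1.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:greedy}, the leftmost point $0$ of a chain is matched to $s$ if and only if $[0,s]$ is closed and $s$ is free at time $s$ in the subchain on $[s,\infty)$. These two conditions involve disjoint parts of the Poisson process. Summing over the possible sites $s$ gives~\eqref{eq:Y}.

For~\eqref{eq:Z}, we integrate over the position $s$ of a center, using the Mecke formula. A center at $s$ lies on level $0$ exactly when $F(s-)=\{s\}$, and then this level is at height $1-\{s\}$ above $F(s)$. By reflection, the probability that the center lies on the level and that $[0,s]$ is closed is $g_\alpha(s)$.

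The sites on the exceptional levels of Lemma~\ref{lem:level} form a null set. By stationarity, the origin is almost surely not one of them. The two halves of its level are independent and, after reflection, equally distributed. So Lemma~\ref{lem:greedy} gives $\Pp(X>t)=Z_\alpha(t)^2$.

For a center added at the origin, reflection turns level $u$ into level $1-u$. The center is therefore free on level $u$ at time $t$ with probability $Y_\alpha(t,u)Y_\alpha(t,1-u)$. By Lemma~\ref{lem:level}, the expected length of its territory within distance $t$ is $1-\int_0^1Y_\alpha(t,u)Y_\alpha(t,1-u)\,du$. By Campbell's formula, $\alpha$ times this expectation equals $\Pp(X\le t)$. This completes~\eqref{eq:X}.

If $\alpha<1$, then $F(x)\to+\infty$ as $x\to+\infty$. So the chain that defines $Y_\alpha(t,u)$ is finite, starts with a center, and ends with a site. All its points are eventually matched, and~\eqref{eq:sum} follows from~\eqref{eq:Y}.
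\end{proof}

The next lemma ties the levels of one center together.

\begin{lemma}\label{lem:R}
For each $t$ there is a random variable $U_t\in[0,1]$ with $\Pp(U_t<u)=Y_\alpha(t,u)$ for almost every $u\in(0,1)$. If $U_t'$ is an independent copy of $U_t$, then
\[
\Pp(R>t)=\Pp(U_t+U_t'<1).
\]
\end{lemma}

\begin{proof}
Fix the centers in $[0,\infty)$, including one at the origin. Let $M$ be the set of $u\in(0,1)$ such that this center is matched by time $t$ in the right half of level $u$. We claim that $M$ is an interval $(0,U_t)$, up to a null set.

To see this, replace the centers to the left of the origin by $-\delta,-2\delta,\dots$, where $0<\delta<1$. Then $F\ge1-\delta$ on $(-\infty,0)$, so each level $u<1-\delta$ equals its right half. Apply Lemma~\ref{lem:level} to a stable allocation for this set of centers. It shows that $M\cap(0,1-\delta)$ is an initial interval, up to a null set. Letting $\delta\to0$ proves the claim.

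By reflection, the corresponding set for the left half is $(1-U_t',1)$. The levels on which the center is free at time $t$ in both halves have positive measure exactly when $U_t+U'_t<1$. This is the event $R>t$.
\end{proof}

\subsection{Solving the Equations}

Equations~\eqref{eq:Y} and~\eqref{eq:Z} determine $Y_\alpha$ and $Z_\alpha$ once $p$ is known. In turn, \eqref{eq:sum} determines $p$, because it holds for all small $\alpha$ with the same $p$. We write $[\alpha^n]$ for the coefficient of $\alpha^n$ in a Taylor series at $0$.

\begin{theorem}\label{thm:exact}
The functions $p$ and $Z_\alpha$ are determined by $p=1$ on $(0,1)$, by $Z_\alpha(0)=1$, by~\eqref{eq:g}, and by the recursions
\begin{align}
Z_\alpha'(t)&=-\alpha\,g_\alpha(t)\Bigl(1-\sum_{k\in\Zz,\ t<k<2t}g_\alpha(k-t)Z_\alpha(k-t)\Bigr)
&&(2t\notin\Zz),\label{eq:recZ}\\
p(n+u)&=-[\alpha^n]\sum_{j=0}^{n-1}g_\alpha(j+u)Z_\alpha(j+u)
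&&(n\ge1,\ 0<u<1),\label{eq:recp}
\end{align}
with $Z_\alpha$ continuous. On each interval $(m/2,(m+1)/2)$, the function $p$ is a polynomial with rational coefficients. On the same interval, $Z_\alpha(t)$ is a finite rational combination of terms $t^i\alpha^je^{\alpha(at+b/2)}$, with integers $i\ge0$, $j$, $a$, and $b$.

For every $\alpha>0$ we have $\Pp(X>t)=Z_\alpha(t)^2$, and the law of $R$ is given by~\eqref{eq:Y} and Lemma~\ref{lem:R}.
\end{theorem}

\begin{proof}
We have $p=1$ on $(0,1)$, because an interval without inner points is closed. Substituting~\eqref{eq:Y} into~\eqref{eq:Z} gives~\eqref{eq:recZ} in integrated form.

If $m/2<t<(m+1)/2$, then each $k$ in that sum is at most $m$, so $k-t<m/2$. Thus, given $p$, a single integration extends $Z_\alpha$ from $[0,m/2]$ to $[0,(m+1)/2]$. In particular, $Z_\alpha(t)$ extends to an entire function of $\alpha$ that equals $1$ at $\alpha=0$.

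Now let $\alpha\to0$ in~\eqref{eq:sum}. Since $p(j+u)\le e^{j+1}$ and $0\le Z_\alpha\le1$, the terms with $j>n$ add up to $O(\alpha^{n+1})$. The term with $j=n$ is $p(n+u)\alpha^n+O(\alpha^{n+1})$. Comparing the coefficients of $\alpha^n$ gives~\eqref{eq:recp}.

So $p$ on $(0,n)$ determines $Z_\alpha$ on $[0,n]$, which determines $p$ on $(n,n+1)$. The stated forms follow by induction. Indeed, \eqref{eq:recZ} involves only products, reflections $t\mapsto k-t$, and integrals from half-integers. These operations preserve the stated form of $Z_\alpha$. They also preserve the property that each Taylor coefficient in $\alpha$ is a rational polynomial in $t$ on each of the intervals, and this gives the form of $p$.
\end{proof}

For example, $p(1+u)=u+\min\{u,1/2\}$ for $0<u<1$, and
\[
Z_\alpha(t)=
\begin{cases}
e^{-\alpha t}, & 0\le t\le 1/2,\\
e^{-\alpha t}+e^{-\alpha(2-t)}-e^{-3\alpha/2}, & 1/2\le t\le1.
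\end{cases}
\]
For $\alpha=1$, the values of $\sqrt t\,\Pp(X>t)$ at $t=1/2$, $1$, and $3/2$ are approximately $0.2601$, $0.2628$, and $0.2650$. We show next that the limit is $e^{-\gamma/2}/\sqrt8\approx0.2649$.

\section{Critical Asymptotics}\label{sec:crit}

In this section, $Z=Z_1$ and $Y=Y_1$. The letters $c$ and $C$ denote positive absolute constants, whose values may change from line to line.

\subsection{Upper and Lower Bounds}

\begin{lemma}\label{lem:order}
For $t\ge1$, we have $c\,t^{-1/2}\le Z(t)^2\le C\,t^{-1/2}$.
\end{lemma}

\begin{proof}
If two sites of one level are free at time $t$, then a free center lies between them, at distance more than $t$ from both. So each level has at most one free site in $[0,t]$. Since $F$ has slope $1$, the free sites in $[0,t]$ have total length at most $2\sup_{[0,t]}|F|$. By Doob's inequality, $tZ(t)^2\le4\sqrt t$ for all $t>0$.

For the lower bound, let $N$ be the number of centers in $[0,L]$, where $L\ge1$. A set of sites in $[0,L]$ of length at least $L-N$ is not allocated to these centers. Each such site is either free at time $t$, or allocated across an end of $[0,L]$ to a center within distance $t$. Hence
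\[
c\sqrt L\le\E(L-N)^+\le LZ(t)^2+2\int_0^tZ(s)^2\,ds\le LZ(t)^2+16\sqrt t.
\]
Take $L$ to be a large constant multiple of $t$.
\end{proof}

\begin{lemma}\label{lem:compare}
For $\alpha<1$, we have $Z(t)^2\le Z_\alpha(t)^2\le Z(t)^2+1-\alpha$.
\end{lemma}

\begin{proof}
Obtain the process of intensity $\alpha$ by thinning the critical one, and let $\psi_\alpha$ and $\psi_1$ be the two allocations. The first inequality is the monotonicity quoted in the introduction.

For the second, let $\xi$ be a retained center. We claim that its territory within distance $t$ is at least as long under $\psi_\alpha$ as under $\psi_1$. This is clear if the former length is $1$. Otherwise $\xi$ covets, under $\psi_\alpha$, every site $x$ with $|x-\xi|<t$, and so $|x-\psi_\alpha(x)|\le|x-\xi|$. If $\psi_1(x)=\xi$, monotonicity gives the reverse inequality. Hence $\psi_\alpha(x)=\xi$ for almost every such $x$, which proves the claim. Taking expectations gives $1-Z_\alpha(t)^2\ge\alpha(1-Z(t)^2)$.
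\end{proof}

\subsection{A Ratio Limit Theorem}

Throughout this subsection, $\alpha=1$. Our goal is to show that $Y(t,u)$ is nearly the product of $Z(t)$ and a function of $u$. We condition the center to stay free for a long time, and use a Doeblin-type argument to show that its starting configuration is forgotten.

We need two standard facts. First, let $\tau_u$ be the first positive point at which $F$ equals $u\in(0,1)$. By Kendall's identity,
\[
\Pp(\tau_u=u+j)=\frac{u\,(u+j)^{j-1}e^{-u-j}}{j!},
\]
and so
\begin{equation}\label{eq:kendall}
c\,u\,j^{-3/2}\le\Pp(\tau_u=u+j)\le C\,u\,j^{-3/2}\qquad(j\ge1).
\end{equation}
Second, the spacings between successive sites of a level are independent copies of the return time $S$ of a centered random walk with finite variance. Hence $c\,y^{-1/2}\le\Pp(S>y)\le C\,y^{-1/2}$ for $y\ge1$~\cite{Spi}.

For $x>0$, consider the chain that starts with a center at $0$ and a site at $x$, and continues to the right as the level of $x$ does for a Poisson process on $(x,\infty)$. Let $H(t,x)>0$ be the probability that the center is free at time $t$. By the strong Markov property,
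\[
Y(t,u)=\E\,H(t,\tau_u).
\]
The function $H(t,x)$ is nondecreasing in $x$. Indeed, while the center is free, the other points evolve as if it were absent, and shifting all of them to the right only moves them away from it.

Put $\bar x=\max\{x,1\}$. Let $z$ be the first site beyond $2\bar x$ such that $[0,z]$ is closed, with $z=\infty$ if there is none.

\begin{lemma}\label{lem:step}
The site $z$ has the following properties.
\begin{enumerate}
\item $H(t,x)\ge\E[H(t,z);\,z<\infty]$, with equality if $t\ge2\bar x$.
\item $\Pp(K\bar x<z<\infty)\le CK^{-1/2}$ for $K\ge1$.
\item If $x\ge1$, $w\in x+\Zz$, and $w\ge4x$, then $\Pp(z=w)\ge c\sqrt x\,w^{-3/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b$ be the right end of the first gap longer than $2\bar x$. Up to time $2\bar x$, the points to the left of $b$ evolve on their own. Suppose that the center is free at that time. Let $w$ be the next free point to the left of $b$, or $w=b$ if there is none. All points of $(0,w)$ have been matched among themselves. So $w$ is a site, $w>2\bar x$, and $[0,w]$ is closed. Thus $z\le b$.

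Conversely, if $z<\infty$, then Lemma~\ref{lem:closed} lets us delete the points of $(0,z)$, and the center is free at time $2\bar x$. Since $z$ is a stopping time for the Poisson process, Claim~1 follows.

A spacing longer than $4\bar x$ contains a gap longer than $2\bar x$. The spacings before the first such spacing have expected total length
\[
\frac{\E[S;\,S\le4\bar x]}{\Pp(S>4\bar x)}\le C\bar x.
\]
That spacing itself exceeds $K\bar x$ with probability at most $CK^{-1/2}$. With Markov's inequality, we get $\Pp(b>K\bar x)\le CK^{-1/2}$, which gives Claim~2.

For Claim~3, suppose that the chain has a center at $x+y$, with $0<y<x$, and that the next site is $w$. The points of $(0,w)$ are even in number, and they span less than each of the two gaps around them. So they are matched among themselves, and $z=w$. At most one center can play this role. By the Mecke formula and~\eqref{eq:kendall},
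\begin{align*}
\Pp(z=w)&\ge\int_0^x\Pp\bigl(\mathrm{Poisson}(y)=\lfloor y\rfloor\bigr)\,
\Pp\bigl(\tau_{1-\{y\}}=w-x-y\bigr)\,dy\\
&\ge c\,w^{-3/2}\int_0^x\frac{1-\{y\}}{\sqrt{1+y}}\,dy
\ \ge\ c\sqrt x\,w^{-3/2}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:growth}
There is a constant $\theta\in(0,1/2)$ such that $H(t,Kx)\le CK^{1/2-\theta}H(t,x)$ for all $t$ and all $x,K\ge1$.
\end{lemma}

\begin{proof}
Put $h=H(t,\cdot)$ and $I(x)=\int_x^\infty w^{-3/2}h(w)\,dw$. Since $h$ is nondecreasing, Claims~1 and~3 of Lemma~\ref{lem:step} give $h(x)\ge c\sqrt x\,I(4x)$. Therefore
\[
I(x)-I(4x)\ge c\,x^{-1/2}h(x)\ge c\,I(4x).
\]
Iterating, there is a $\theta\in(0,1/2)$ with $I(Kx)\le CK^{-\theta}I(4x)$ for $K\ge4$. Monotonicity also gives $h(Kx)\le\sqrt{Kx}\,I(Kx)$. Together these bounds prove the lemma for $K\ge4$. The case $K<4$ follows by monotonicity.
\end{proof}

For $T'\ge T$, let
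\[
\varphi(x)=\frac{H(T',x)}{H(T,x)}\in[0,1],
\qquad
\omega_T(y)=\sup_{T'\ge T}\ \sup_{1\le x,x'\le y}|\varphi(x)-\varphi(x')|.
\]

\begin{lemma}\label{lem:forget}
For every fixed $y\ge1$, $\omega_T(y)\to0$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Put $h=H(T,\cdot)$. For $1\le x\le T/2$, define
\[
P(x,w)=\Pp(z=w)\,\frac{h(w)}{h(x)}.
\]
By Claim~1 of Lemma~\ref{lem:step}, $P$ is a Markov kernel and $\varphi(x)=\sum_wP(x,w)\varphi(w)$. A walk with this kernel stays in $x+\Zz$, and each step more than doubles its position. Summing over dyadic ranges, Claim~2 and Lemma~\ref{lem:growth} give
\begin{equation}\label{eq:jump}
P\bigl(x,(Kx,\infty)\bigr)\le CK^{-\theta}.
\end{equation}

Start the walk at $x\in[1,y]$, and let $W$ be its first position beyond $y$. The earlier positions grow geometrically, so summing~\eqref{eq:jump} over them gives $\Pp(W>Ky)\le CK^{-\theta}$. Fix a constant $K_0$ with $\Pp(W\le K_0y)\ge1/2$, and assume that $T\ge2K_0y$. Let $W'$ be the position one step after $W$ if $W\le K_0y$, and let $W'=W$ otherwise. Then
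\[
\varphi(x)=\E\,\varphi(W'),\qquad\Pp(W'>Ky)\le CK^{-\theta}.
\]

Let $J=[4K_0y,8K_0y]$. By Claim~3 and Lemma~\ref{lem:growth}, every $w\in J\cap(x+\Zz)$ satisfies
\[
\Pp(W'=w)\ge\frac{c\,h(w)}{y\,h(y)}.
\]
Hence the law of $W'$ is at least $c_0\pi_x$, where $c_0>0$ is a constant and $\pi_x$ is the probability measure on $J\cap(x+\Zz)$ that is proportional to $h$.

The mean of $\varphi$ under $\pi_x$ is $\sum H(T',w)/\sum h(w)$, with both sums over $J\cap(x+\Zz)$. Both summands are nondecreasing and at most $Ch(y)$ on $J$. So each sum is within $Ch(y)$ of the corresponding integral over $J$, and the denominator is at least $c\,y\,h(y)$. Thus this mean is within $C/y$ of a number that does not depend on $x$.

The rest of the law of $W'$ has mass $1-c_0$, of which at most $CK^{-\theta}$ lies beyond $Ky$. Comparing two starting points, we obtain
\[
\omega_T(y)\le(1-c_0)\,\omega_T(Ky)+CK^{-\theta}+C/y.
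\]
The function $\limsup_{T\to\infty}\omega_T(y)$ is nondecreasing in $y$ and at most $1$. Let $\omega$ be its limit as $y\to\infty$. Then $\omega\le(1-c_0)\omega+CK^{-\theta}$ for every $K$, so $\omega=0$.
\end{proof}

\begin{lemma}\label{lem:rank}
For $T\ge2$, put $q_T(u)=Y(T,u)/Z(T)$. Then $q_T\le C$ and $\int_0^1q_T(u)q_T(1-u)\,du=1$. Moreover, as $T\to\infty$,
\[
\sup_{t\ge T}\ \sup_{0<u<1}\bigl|Y(t,u)-q_T(u)Z(t)\bigr|=o\bigl(Z(T)\bigr).
\]
\end{lemma}

\begin{proof}
The integral identity is~\eqref{eq:X} with $\alpha=1$. Let $V=\tau_u$ if $\tau_u>1$. Otherwise $\tau_u=u$, and we let $V$ be the site $z$ of Lemma~\ref{lem:step} for $x=u$. Then $V\ge1$ and $\Pp(K<V<\infty)\le CK^{-1/2}$. Also, $Y(t,u)=\E[H(t,V);\,V<\infty]$ for $t\ge2$. By Lemma~\ref{lem:growth},
\[
\E[H(T,V);\,y\le V<\infty]\le Cy^{-\theta}H(T,1)\qquad(y\ge1).
\]

Taking $y=1$ gives $Y(T,u)\le CH(T,1)$. Also, $Y(T,u)\ge c\,u\,H(T,1)$, by~\eqref{eq:kendall} with $j=1$. It follows from~\eqref{eq:X} that $cH(T,1)\le Z(T)\le CH(T,1)$. Hence $q_T\le C$.

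Now take $T'=t$ in the definition of $\varphi$. Splitting according to whether $V\le y$, we get
\[
|Y(t,u)-\varphi(1)Y(T,u)|\le C\bigl(\omega_T(y)+y^{-\theta}\bigr)Z(T).
\]
Since $y$ is arbitrary, Lemma~\ref{lem:forget} shows that the left side is $o(Z(T))$, uniformly in $t$ and $u$. Substituting into~\eqref{eq:X} gives $Z(t)^2=\varphi(1)^2Z(T)^2+o(Z(T)^2)$. So $\varphi(1)=Z(t)/Z(T)+o(1)$, uniformly in $t$, and the lemma follows.
\end{proof}

\subsection{The Critical Constant and the Scaling Function}

We now compare the critical model with slightly subcritical ones. Put
\[
\varepsilon=1-\alpha,\qquad
\lambda=\alpha-1-\log\alpha,\qquad
\Lambda(t)=-\log Z(t),\qquad
\Theta(t)=\int_t^\infty e^{-\lambda s}\,d\Lambda(s).
\]
Note that $\lambda\sim\varepsilon^2/2$ as $\alpha\uparrow1$. By~\eqref{eq:Z}, $\Lambda$ is nondecreasing and locally absolutely continuous, with $\Lambda(0)=0$. By Lemma~\ref{lem:order},
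\begin{equation}\label{eq:double}
\Lambda(2t)-\Lambda(t)\le C\qquad(t\ge0).
\end{equation}

\begin{lemma}\label{lem:cosh}
Fix $\delta>0$. As $\alpha\uparrow1$, uniformly for $t\ge\delta/\lambda$,
\[
Z_\alpha(t)^2=(1+o(1))\,\varepsilon\cosh^2\Theta(t).
\]
\end{lemma}

\begin{proof}
Put $T=\delta/\lambda$. In this proof, the implied constants may depend on $\delta$. By Lemma~\ref{lem:order}, $Z(T)=O(\sqrt\varepsilon)$.

Equation~\eqref{eq:g} gives $g_\alpha(s)=\alpha^{-\{s\}}e^{-\lambda s}g_1(s)$. By~\eqref{eq:Y}, the function $Y(\cdot,u)$ drops by $g_1(s)Z(s)$ at each $s$ with $\{s\}=u$, and is otherwise constant. So~\eqref{eq:Y} and~\eqref{eq:sum} give
\begin{equation}\label{eq:tilt}
\alpha^uY_\alpha(t,u)=-\int_{(t,\infty)}\kappa(s)\,d_sY(s,u),
\qquad\text{where}\quad
\kappa(s)=e^{-\lambda s}\,\frac{Z_\alpha(s)}{Z(s)}.
\end{equation}

The function $\kappa$ is continuous, and it is a product of three monotone factors. By Lemmas~\ref{lem:order} and~\ref{lem:compare}, both its supremum and its variation on $[2^jT,2^{j+1}T]$ are $O(2^{j/4}e^{-\delta2^j})$. So on $[T,\infty)$ it is $O(1)$, has total variation $O(1)$, and tends to $0$.

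We can therefore integrate~\eqref{eq:tilt} by parts and apply Lemma~\ref{lem:rank}. Uniformly for $t\ge T$ and $0<u<1$,
\[
\alpha^uY_\alpha(t,u)=q_T(u)A(t)+o(\sqrt\varepsilon),
\]
where
\[
A(t)=-\int_t^\infty\kappa\,dZ=\int_t^\infty e^{-\lambda s}Z_\alpha(s)\,d\Lambda(s)=O(\sqrt\varepsilon).
\]
Since $\alpha=\alpha^u\alpha^{1-u}$, Equation~\eqref{eq:X} becomes $Z_\alpha^2=\varepsilon+A^2+o(\varepsilon)$. That is, uniformly on $[T,\infty)$,
\[
Z_\alpha=(1+o(1))\sqrt{\varepsilon+A^2}.
\]

We have $dA=-e^{-\lambda s}Z_\alpha\,d\Lambda$ and $A(\infty)=0$. Dividing by $\sqrt{\varepsilon+A^2}$ and integrating from $t$ to $\infty$ gives
\[
\operatorname{arsinh}\bigl(A(t)/\sqrt\varepsilon\bigr)=(1+o(1))\,\Theta(t).
\]
By~\eqref{eq:double}, $\Theta(T)=O(1)$. So $\varepsilon+A(t)^2=(1+o(1))\,\varepsilon\cosh^2\Theta(t)$, as required.
\end{proof}

Lemma~\ref{lem:cosh} expresses the subcritical law through the critical one. Lemma~\ref{lem:compare} says that the two nearly agree when $t\ll1/\lambda$. These two facts determine the Laplace transform of $\Lambda$ asymptotically, and the following result inverts it.

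\begin{lemma}[de Haan; see {\cite[Section 3.9]{BGT}}]\label{lem:dehaan}
Let $\Lambda$ be nondecreasing on $[0,\infty)$ with $\Lambda(0)=0$. Suppose that, for constants $a>0$ and $b$,
\[
\int_0^\infty e^{-\lambda s}\,d\Lambda(s)=a\log(1/\lambda)+b+o(1)\qquad(\lambda\downarrow0).
\]
Then $\Lambda(t)=a\log t+b+a\gamma+o(1)$ as $t\to\infty$.
\end{lemma}

\begin{theorem}\label{thm:crit}
For $\alpha=1$, as $r\to\infty$,
\[
\Pp(X>r)\sim\frac{e^{-\gamma/2}}{\sqrt{8r}},
\]
and $c\,r^{-1/2}\le\Pp(R>r)\le C\,r^{-1/2}$. In particular, for $\nu>0$, the moments $\E X^\nu$ and $\E R^\nu$ are finite exactly when $\nu<1/2$.

If $\alpha\uparrow1$ and $(1-\alpha)^2r/2\to\mu\in(0,\infty)$, then
\[
\frac{\Pp(X>r)}{1-\alpha}\longrightarrow
\cosh^2\left(\frac14\int_\mu^\infty\frac{e^{-s}}{s}\,ds\right).
\]
\end{theorem}

\begin{proof}
Fix a small $\delta>0$, put $T=\delta/\lambda$, and let $\alpha\uparrow1$. In this proof, the constants implied by $O(\cdot)$ are absolute. Lemmas~\ref{lem:order} and~\ref{lem:compare} give
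\[
Z_\alpha(T)^2=e^{-2\Lambda(T)}\bigl(1+O(\sqrt\delta)\bigr)
\qquad\text{and}\qquad
Z_\alpha(T)^2\ge c\,\varepsilon/\sqrt\delta.
\]
By the second bound and Lemma~\ref{lem:cosh}, we have $\cosh^2\Theta(T)\ge c/\sqrt\delta$. Hence
\[
\cosh^2\Theta(T)=\tfrac14e^{2\Theta(T)}\bigl(1+O(\sqrt\delta)\bigr).
\]
Taking logarithms in Lemma~\ref{lem:cosh} now gives
\[
\Lambda(T)+\Theta(T)=\tfrac12\log(4/\varepsilon)+O(\sqrt\delta)+o(1).
\]

The left side differs from $\int_0^\infty e^{-\lambda s}\,d\Lambda$ by at most $\lambda\int_0^Ts\,d\Lambda(s)$, which is $O(\delta)$ by~\eqref{eq:double}. Since $\delta$ is arbitrary and $\varepsilon\sim\sqrt{2\lambda}$,
\[
\int_0^\infty e^{-\lambda s}\,d\Lambda(s)=\tfrac14\log(8/\lambda)+o(1).
\]
By Lemma~\ref{lem:dehaan},
\begin{equation}\label{eq:Lambda}
\Lambda(r)=\tfrac14\log(8r)+\tfrac14\gamma+o(1).
\end{equation}
As $\Pp(X>r)=e^{-2\Lambda(r)}$ for $\alpha=1$, this proves the first claim.

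For the radius, Lemma~\ref{lem:R} and~\eqref{eq:X} give $Z(r)^2=\E(1-U_r-U_r')^+\le\Pp(R>r)$. By Lemmas~\ref{lem:R} and~\ref{lem:rank},
\[
\Pp(R>r)\le\Pp(U_r<1)^2\le\sup_uY(r,u)^2\le CZ(r)^2.
\]

Finally, suppose that $\lambda r\to\mu$. By~\eqref{eq:Lambda}, the increments of $s\mapsto\Lambda(s/\lambda)$ converge to those of $\frac14\log s$ on $(0,\infty)$. With the tail bound that comes from~\eqref{eq:double}, this gives $\Theta(r)\to\frac14\int_\mu^\infty e^{-s}\,ds/s$. Lemma~\ref{lem:cosh} completes the proof.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have determined the laws of the allocation distance and of the sating radius for the stable allocation on the line, at every intensity, and the exact asymptotics of the allocation distance at criticality. Both results come from treating the intensity as a variable. Expanding at $\alpha=0$ yields the exact recursion, and expanding at $\alpha=1$ yields the constant $e^{-\gamma/2}/\sqrt8$.

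Some questions remain. For the radius $R$, we have the exact law and the order of its critical tail, but we have not found an asymptotic constant. Theorem~\ref{thm:exact} covers $\alpha>1$, but we have derived the scaling function only on the subcritical side. Finally, our arguments rely on the fact that a free point separates the line into two independent halves. They give no information in higher dimensions, where a free point has no such effect.

\end{document}
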